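\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newcommand{\LL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\MW}{\cM_W}
\newcommand{\MWG}{\cM_W^G}
\newcommand{\hX}{{\hat X}}
\newcommand{\hx}{{\hat x}}
\newcommand{\hy}{{\hat y}}
\newcommand{\hpi}{\hat\pi}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\card}{\operatorname{card}}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
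\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Periods, weak periods and exact factors of weak model sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keller and Richard described factors of the extended hull of a weak model set in an abelian group by periods of its window. We give sharp forms of their theorems and prove them for arbitrary locally compact second countable groups. For windows with nowhere dense boundary, we characterise when a subsystem of the extended hull is an almost 1-1 extension of the reduced torus. This answers a question of Keller and Richard in the negative, even for taut $\cB$-free systems. For an arbitrary relatively compact Borel window, we determine the maximal equicontinuous factor of almost every hull. It is governed by a compact set of weak periods, which need not be a group, and we determine all factors that arise. For every Borel window of finite positive measure and every lattice, cocompact or not, we identify the Mirsky system and its Kronecker factor. For a general ergodic measure, we determine exactly which part of the torus survives as a factor.
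\end{abstract}

\section{Introduction}

Let $G$ and $H$ be locally compact second countable groups, and let $\LL$ be a lattice in $G\times H$ whose projection to $G$ is injective and whose projection to $H$ has dense range. A subset $W$ of $H$, the window, selects the lattice points with $H$-coordinate in $W$. Their $G$-coordinates form a weak model set. The construction goes back to Meyer \cite{Meyer}. It can be applied to each coset in $\hX=(G\times H)/\LL$, and the closure of the resulting family of point sets is a $G$-space $\MWG$, the extended hull. The image of the invariant measure on $\hX$ is the Mirsky measure $Q_W^G$. We call $\hX$ the torus even if the groups are not abelian.

The basic problem is how much of the coset can be read off from the point set. For abelian groups and a topologically regular window without periods, the coset is a continuous function of the point set \cite{Schlottmann,BLM}. Keller and Richard \cite{KR} went far beyond such windows, partly in order to cover $\cB$-free systems \cite{DKKL}. They obtained three results for abelian groups. If $\partial W$ is nowhere dense, the maximal equicontinuous factor is the torus modulo the periods of $\inn(\overline W)$, and an additional condition on periods makes the factor map almost 1-1. If $W$ is compact up to a null set, the Mirsky system is the torus modulo the Haar periods of $W$. Finally, for compact $W$, each nontrivial ergodic measure has a certain quotient of the torus as a factor.

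The second result has since been extended to all relatively compact Borel windows by Keller, Richard and Strungaru \cite{KRS}, see also \cite{Strungaru}. Generic equicontinuous factors were studied in \cite{Keller}, and the period groups of $\cB$-free systems were computed in \cite{KKL}. For non-abelian groups, Bj\"orklund, Hartnick and Pogorzelski \cite{BHP} identified the Mirsky system with $\hX$ when the window is compact, topologically regular and aperiodic, and has a null boundary. Non-abelian groups are also discussed in \cite{KR18}. For compact $H$ and topologically regular aperiodic windows, the maximal equicontinuous factor was found by Cortez, Drewlo, G\'omez and J\"ager, see \cite[Sec.~5]{Drewlo}.

This article advances these results in four directions.

First, it is asked in \cite{KR} whether the sufficient condition for an almost 1-1 extension is necessary. Theorem~\ref{thm:A} determines all singleton fibres, for every subsystem. If $K$ is the period group of $\inn(\overline W)$, then the extended hull is an almost 1-1 extension of $K\backslash\hX$ precisely when $K\,\partial W$ is nowhere dense. It follows that the answer is negative.

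Second, we drop the assumption on $\partial W$. Theorem~\ref{thm:B} gives the maximal equicontinuous factor of almost every hull for every relatively compact Borel window. Periods must then be replaced by weak periods, which may generate a non-compact subgroup of $H$. Theorem~\ref{thm:C} shows that all quotients permitted by Theorem~\ref{thm:B} occur. For example, there is a window in $H=\R$ for which the Kronecker factor is a two-dimensional torus and the maximal equicontinuous factor is a circle.

Third, Theorem~\ref{thm:D} frees the isomorphism theorem of \cite{KR,KRS} from commutativity of the groups, from cocompactness of the lattice and from relative compactness of the window. It only requires that the point sets are almost surely non-empty and locally finite. No amenability is needed.

Fourth, Theorem~\ref{thm:E} replaces the lower bound of \cite{KR} for general ergodic measures by the exact quotient of the torus. The two differ already for the squarefree integers.

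Section~\ref{sec:setting} fixes the setting and recalls earlier results. Section~\ref{sec:results} states the theorems and applies them to $\cB$-free systems. Theorem~\ref{thm:A} is proved in Section~\ref{sec:A}, Theorems~\ref{thm:B} and~\ref{thm:C} in Section~\ref{sec:BC}, and Theorems~\ref{thm:D} and~\ref{thm:E} in Section~\ref{sec:DE}.

\section{The setting}\label{sec:setting}

We use the framework of \cite{KR18,KR}, but write groups multiplicatively and work with point sets instead of Dirac combs. Abelian examples are written additively.

\subsection{Assumptions and notations}

\begin{enumerate}[(1)]
\item $G$ and $H$ are locally compact second countable groups with Haar measures $m_G$ and $m_H$. We regard them as commuting subgroups of $G\times H$. Points of the product are written $x=(x_G,x_H)$, and the projections are $\pi^G$ and $\pi^H$.
\item $\LL\subseteq G\times H$ is a lattice: it is a discrete subgroup, and $\hX=(G\times H)/\LL$ carries a $(G\times H)$-invariant probability measure $m_\hX$. The map $\pi^G|_\LL$ is injective, and $\pi^H(\LL)$ is dense. A point $\hx=x\LL$ of $\hX$ is also viewed as a subset of $G\times H$.
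\item For $A\subseteq H$ let $H_A=\{d\in H:dA=A\}$. For Borel $A$ let
\[
H_A^{Haar}=\{d\in H:m_H(dA\triangle A)=0\},\qquad A_{reg}=\supp(m_H|_A).
\]
The set $A$ is \emph{aperiodic} if $H_A=\{e\}$, and \emph{Haar aperiodic} if $H_A^{Haar}=\{e\}$.
\item Dynamical notions refer to the left action of $G$. A \emph{subsystem} is a non-empty closed invariant set. A topological factor map is \emph{almost 1-1} if the fibres over a dense $G_\delta$-set are singletons. Measure-theoretic factors and isomorphisms are taken modulo null sets.
\end{enumerate}

\subsection{Consequences of the assumptions}

\begin{enumerate}[(F1)]
\item The groups are unimodular, $\LL$ is countable, and there is a constant $\operatorname{dens}(\LL)>0$ such that
\[
\int\card(\hx\cap A)\,dm_\hX(\hx)=\operatorname{dens}(\LL)\,(m_G\times m_H)(A)
\]
for Borel sets $A\subseteq G\times H$. In particular, $A$ is null if and only if its image in $\hX$ is null.
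\item On each coset $\hx$, the map $\pi^G$ is injective and $\pi^H$ has dense range. Hence every $G$-orbit in $\hX$ is dense. Moreover, $m_\hX$ is the only $G$-invariant probability measure on $\hX$, and so it is ergodic \cite{BHP}. Indeed, such a measure lifts to a Radon measure $m_G\times\lambda$, where $\lambda$ is right invariant under $\pi^H(\LL)$ and hence under $H$.
\item For $B\subseteq H$ consider the invariant set
\[
\hX(B)=\{\hx\in\hX:\hx\cap(G\times B)=\emptyset\}.
\]
Its preimage in $G\times H$ is $G\times\bigcap_{\ell\in\LL}(H\setminus B)\ell_H^{-1}$. If $B$ is closed and nowhere dense, then $\hX(B)$ is a dense $G_\delta$-set by Baire's theorem. If $B$ has an interior point, then $\hX(B)$ is empty. If $B$ is Borel, then by (F1) and (F2) the measure of $\hX(B)$ is $1$ if $m_H(B)=0$, and $0$ otherwise.
\end{enumerate}

\subsection{The objects of interest}

\begin{enumerate}[(1)]
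\item A \emph{configuration} is a set $\nu=xE$ with $x\in G\times H$ and $E\subseteq\LL$. With the Chabauty--Fell topology, the configurations form a compact metrisable space $\cM$, on which $G\times H$ acts continuously. If $x_n\to x$, then
\begin{equation}\label{eq:conv}
x_nE_n\to xE\quad\Longleftrightarrow\quad 1_{E_n}\to1_E\text{ pointwise on }\LL .
\end{equation}
Each point of a limit configuration is a limit of points of the approximating ones. Therefore, if $E\ne\emptyset$, every sequence converging to $xE$ can be written as in \eqref{eq:conv}. In particular, the coset $\hpi(\nu)\in\hX$ containing $\nu$ depends continuously on $\nu\in\cM\setminus\{\emptyset\}$. The map $\hpi$ is $(G\times H)$-equivariant.

\item Let $\cM^G$ be the Chabauty--Fell space of closed subsets of $G$. Let $\cM^*$ be the Borel set of non-empty configurations that meet $B\times H$ in a finite set for each compact $B\subseteq G$. The projection $\pi^G:\cM^*\to\cM^G$ is Borel, $G$-equivariant and $H$-invariant. For compact $R\subseteq H$, the projection is continuous on the compact set of all configurations inside $G\times R$. For these configurations and their projections, the topologies agree with the vague topologies used in \cite{KR}.

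\item For $W\subseteq H$ put $\nu_W(\hx)=\hx\cap(G\times W)$ and $\nu_W^G(\hx)=\pi^G(\nu_W(\hx))$. Then
\begin{equation}\label{eq:equiv}
g\nu_W(\hx)=\nu_W(g\hx),\qquad d\nu_W(\hx)=\nu_{dW}(d\hx)\qquad(g\in G,\ d\in H).
\end{equation}
For relatively compact $W$ let $\MW=\overline{\nu_W(\hX)}$. The \emph{extended hull} is $\MWG=\pi^G(\MW)$, and the \emph{hull} $\MWG(\hx)$ is the orbit closure of $\nu^G_W(\hx)$. For Borel $W$ let $Q_W=m_\hX\circ\nu_W^{-1}$. If $W$ is relatively compact, or if $Q_W(\cM^*)=1$, the \emph{Mirsky measure} $Q_W^G$ is the image of $Q_W$ under $\pi^G$.

\item Let $\beta:G\times H\to\mathbb B$ be the Bohr compactification. For $D\subseteq H$ define
\[
Y_D=\overline{\beta(\langle D\rangle)}\,\big\backslash\,\mathbb B\,\big/\,\overline{\beta(\LL)},
\]
and let $q_D:\hX\to Y_D$ be the natural map. It is continuous and equivariant, and has dense range. By (F2), the compact group $\overline{\beta(G)}$ acts transitively on $Y_D$. So $Y_D$ is a minimal equicontinuous system, which we equip with its unique invariant probability measure. \emph{If $G$ and $H$ are abelian, then $Y_D$ is the quotient of the compact group $\hX$ by the closed subgroup generated by the image of $D$.}

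\item An \emph{eigenmap} on a $G$-space is a map $f$ into some $\mathbb C^n$ with $f(g\,\cdot)=\rho(g)f(\cdot)$ for all $g\in G$, where $\rho:G\to U(n)$ is a continuous homomorphism. We use the usual descriptions that come from the Peter--Weyl theorem. The maximal equicontinuous factor of a compact system identifies exactly those points that no continuous eigenmap separates. The Kronecker factor of an ergodic system is the factor generated by its measurable eigenmaps.
\end{enumerate}

\subsection{Previous results}

In the following three facts, $G$ and $H$ are abelian. They are quoted for comparison and are not used in our proofs.

\begin{fact}[{\cite[Thms.~A2 and A2$'$]{KR}}]\label{fact:1}
Let $W$ be relatively compact, with nowhere dense boundary and non-empty interior. Every subsystem of $\MWG$ has maximal equicontinuous factor $\hX/H_{\inn(\overline W)}$. If $W$ is compact and $H_{\inn(W)}=H_W$, the factor map is almost 1-1.
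\end{fact}

\begin{fact}[{\cite{KRS}, extending \cite[Thm.~B2]{KR}}]\label{fact:2}
For a relatively compact Borel window of positive measure, $(\MWG,Q_W^G)$ is isomorphic to $\hX/H_W^{Haar}$.
\end{fact}

\begin{fact}[{\cite[Thm.~C2]{KR}}]\label{fact:3}
Let $W$ be compact, let $P$ be an ergodic probability measure on $\MW\setminus\{\emptyset\}$, and let $W_P$ be the almost sure value of $\overline{\pi^H(\nu)}$. The projection of $P$ to $\MWG$ has $\hX/H_{W_P}$ as a factor.
\end{fact}

We do use the following observation, which is the first part of \cite[Lem.~4.4]{KR}. It does not need commutativity.

\begin{lemma}\label{lem:shift}
If two non-empty configurations satisfy $\pi^G(\nu)=\pi^G(\nu')$, then $\nu'=d\nu$ for some $d\in H$.
\end{lemma}

\begin{proof}
Take $x\in\nu$ and $x'\in\nu'$ with $x_G=x'_G$, and write $x'=dx$. Then $d\nu$ and $\nu'$ have the same projection and lie in the coset $x'\LL$, on which $\pi^G$ is injective.
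\end{proof}

\section{Main results}\label{sec:results}

\subsection{Topological results}

Throughout this subsection, $\LL$ is cocompact and $W$ is relatively compact. Cocompactness costs nothing here. Without it every orbit in $\hX$ leaves each compact set, so every orbit closure in $\MWG$ contains the fixed point $\emptyset$, and all equicontinuous factors are trivial. The same conclusion holds by (F3) if $\overline W$ is nowhere dense.

Suppose first that $\partial W$ is nowhere dense and that $\inn(W)\neq\emptyset$. Put
\[
U=\inn(\overline W),\qquad K=H_U .
\]
Since $U=\inn(\overline U)$, the group $K$ equals $H_{\overline U}$ and is compact. We shall see that $\emptyset\notin\MW$. Given a subsystem $M\subseteq\MWG$, choose $\cA\subseteq\MW$ such that $G\,\pi^G(\cA)$ is a dense subset of $M$. For a hull, one configuration suffices. We record the internal positions of occupied and of vacant sites:
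\[
W^+=\overline{\bigcup_{\nu\in\cA}\pi^H(\nu)},\qquad
W^-=\overline{\bigcup_{\nu\in\cA}\pi^H(\hpi(\nu)\setminus\nu)},\qquad
\partial_M=KW^+\cap KW^- .
\]
The set $\partial_M$ is compact. By Lemma~\ref{lem:occupied} it does not depend on $\cA$.

\begin{theorem}\label{thm:A}
Let $\partial W$ be nowhere dense, let $\inn(W)\ne\emptyset$, and let $M$ be a subsystem of $\MWG$.
\begin{enumerate}[a)]
\item The formula $\Gamma(\pi^G(\nu))=K\hpi(\nu)$, $\nu\in\MW$, defines a factor map $\Gamma:\MWG\to K\backslash\hX$. Any two points in the same fibre are proximal. The maximal equicontinuous factor of $M$ is $Y_K$.
\item The fibre of $\Gamma|_M$ over $K\hx$ is a singleton if and only if $\hx\in\hX(\partial_M)$. Hence $\Gamma|_M$ is almost 1-1 if and only if $\partial_M$ is nowhere dense, and otherwise no fibre is a singleton. Almost every fibre is a singleton if and only if $m_H(\partial_M)=0$.
\item For $M=\MWG$ we have $\partial_M=K\,\partial W$.
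\item If $W$ is compact, then $\Gamma$ is almost 1-1 if and only if $\inn(KW)=\inn(W)$. Its restriction to $\MWG(\hx)$ is almost 1-1 if and only if $\inn(KW_\hx)=\inn(W)$, where $W_\hx=\overline{W\cap\pi^H(\hx)}$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[a)]
\item For abelian groups $Y_K=\hX/K$, so b) decides when $M$ is an almost 1-1 extension of its maximal equicontinuous factor. For topologically regular aperiodic windows it reduces to the classical description of non-singular fibres, see \cite{BLM,JLO}.
\item The remark after \cite[Thm.~A2]{KR} asks whether $H_{\inn(W)}=H_W$ is necessary in Fact~\ref{fact:1}. It is not, since $\Gamma$ is almost 1-1 whenever $K$ is finite. For an irrational rotation of $H=\T$, the window $W=[0,\frac14]\cup[\frac12,\frac34]\cup\{\frac38\}$ has $H_W=\{0\}$ and $K=\{0,\frac12\}$. Example~\ref{ex:taut} is an arithmetic counterexample.
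\item For non-compact windows, \cite[Thm.~A2$'$\,b)]{KR} states that $H_{\inn(\overline W)}=H_{\overline W}$ is sufficient. That statement needs to be corrected. For a minimal rotation of $H=\T^2$ take $W=[0,\frac12]\times(\T\setminus\{0\})$. Both period groups equal $\{0\}\times\T$, but $K+\partial W=\overline W$, so no fibre is a singleton. This can be seen directly: by changing only the second torus coordinate, one can delete any prescribed point from the point set.
\end{enumerate}
\end{remark}

Now let $W$ be any relatively compact Borel set. The extended hull may then contain subsystems unrelated to the torus. For an irrational rotation, changing $W$ along one orbit inserts an arbitrary $0$-$1$ sequence. We therefore study $\supp(Q^G_W)$. By ergodicity, it equals the hull $\MWG(\hx)$ for almost every $\hx$.

\begin{definition}[Weak periods]
For finite $F\subseteq\LL$, the \emph{$F$-cells} are the atoms of the partition of $H$ generated by the sets $W\ell_H^{-1}$, $\ell\in F$. An element $d\in H$ is a \emph{weak period} of $W$ if for every finite $F$ there is an $F$-cell $A$ with $\{e,d\}\subseteq A_{reg}$. The set of weak periods is denoted by $D_W$.
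\end{definition}

\begin{theorem}\label{thm:B}
Let $W$ be a relatively compact Borel set, and let $M=\supp(Q_W^G)$. If $\emptyset\in M$, the maximal equicontinuous factor of $M$ is trivial. Otherwise $D_W$ is compact, and the maximal equicontinuous factor of $M$ is $Y_{D_W}$.
\end{theorem}

For Borel windows as in Theorem~\ref{thm:A} one has $D_W=K$, see Remark~\ref{rem:DK}. In general $D_W$ is not a group, and compactness is the only restriction on the generating set of the quotient.

\begin{theorem}\label{thm:C}
Let $H$ be non-discrete, and let $C\subseteq H$ be compact with $e\in C$. There is a relatively compact, Haar aperiodic Borel window $W$ with $\emptyset\notin\MWG$ and $D_W=CC^{-1}$. Its extended hull has a unique minimal subset, and both $\MWG$ and $\supp(Q_W^G)$ have maximal equicontinuous factor $Y_C$.
\end{theorem}

\begin{example}
Let $G=H=\R$ and $\LL=\{(a+b\sqrt2,a-b\sqrt2):a,b\in\Z\}$. For a window with nowhere dense boundary, the maximal equicontinuous factor is a point or the two-dimensional torus $\hX$. Now take $C=\{0,1\}$. The characters of $\hX$ are the pairs $(s,t)$ with $s+t\in\Z$ and $\sqrt2(s-t)\in\Z$. Such a character is trivial on $C$ exactly if $s=t\in\Z$. So the window of Theorem~\ref{thm:C} has maximal equicontinuous factor $\R/\Z$, while its Mirsky system is isomorphic to $\hX$.
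\end{example}

\subsection{Measure-theoretic results}

In this subsection the lattice need not be cocompact. Call a Borel set $W\subseteq H$ \emph{admissible} if $Q_W(\cM^*)=1$, that is, if almost every $\nu_W^G(\hx)$ is non-empty and locally finite. By (F1) and (F3), this holds whenever $0<m_H(W)<\infty$. The next theorem contains Fact~\ref{fact:2} and the isomorphism in \cite[Thm.~1.1]{BHP}.

\begin{theorem}\label{thm:D}
Let $W$ be admissible, and let $L=H_W^{Haar}$.
\begin{enumerate}[a)]
\item $L$ is compact, and $(\cM^G,Q_W^G)$ is isomorphic to $L\backslash\hX$ with the image of $m_\hX$.
\item The Kronecker factor of $(\cM^G,Q_W^G)$ is $Y_L$.
\item An admissible window $W'$ satisfies $Q^G_{W'}=Q^G_W$ if and only if $m_H(W'\triangle dW)=0$ for some $d\in H$.
\end{enumerate}
\end{theorem}

\begin{example}
Take the non-cocompact lattice $\mathrm{SL}_2(\Z[\sqrt2])$ in $\mathrm{SL}_2(\R)\times \mathrm{SL}_2(\R)$. Let $W$ be the preimage of any Borel set of finite positive area in the hyperbolic plane $\mathrm{SO}(2)\backslash H$. As $\mathrm{SO}(2)$ is a maximal compact subgroup, the Mirsky system is $\mathrm{SO}(2)\backslash\hX$. Its Kronecker factor is trivial, because $\mathbb B$ is trivial.
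\end{example}

For a probability measure $P$ on $\cM$ and $d\in H$, let $d_*P$ be the image of $P$ under $\nu\mapsto d\nu$. The \emph{period group of $P$} is
\[
H_P=\{d\in H:d_*P=P\}.
\]

\begin{theorem}\label{thm:E}
Let $P$ be an ergodic invariant probability measure on $\cM^*$, and let $P^G$ be its projection to $\cM^G$.
\begin{enumerate}[a)]
\item $H_P$ is compact, and $\pi^G$ induces an isomorphism from $H_P\backslash\cM$, with the image of $P$, onto $(\cM^G,P^G)$. The ergodic measures on $\cM^*$ with projection $P^G$ are exactly the measures $d_*P$, $d\in H$.
\item For $f\in L^\infty(\hX)$, the function $f\circ\hpi$ agrees $P$-almost surely with a measurable function of $\pi^G(\nu)$ if and only if $f$ is $H_P$-invariant. In particular, $H_P\backslash\hX$ is a factor of $(\cM^G,P^G)$.
\item Let $G$ and $H$ be abelian, and let $\chi$ be a character of $\hX$. Then $g\mapsto\chi(g\LL)$ is an eigenvalue of $(\cM^G,P^G)$ if and only if $\chi$ is trivial on $H_P$. Thus $\hX/H_P$ is the largest common factor of $\hX$ and $(\cM^G,P^G)$.
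\end{enumerate}
Moreover, for any relatively compact $W$, every ergodic invariant probability measure on $\MWG\setminus\{\emptyset\}$ is the projection of such a measure $P$ carried by $\MW$.
\end{theorem}

\begin{remark}
In the situation of Fact~\ref{fact:3} we have $W_{d_*P}=dW_P$, so $H_P\subseteq H_{W_P}$. Example~\ref{ex:squarefree} shows that $H_P$ can be trivial while $H_{W_P}$ is infinite. It also shows that $P^G$ can have eigenvalues that do not come from the torus. Theorem~\ref{thm:E} does not describe those.
\end{remark}

\subsection{Applications to $\cB$-free dynamics}

Let $\cB\subseteq\N$ be primitive, so that no element divides another. Put $G=\Z$ and $\Delta(n)=(n\bmod b)_{b\in\cB}$, and let
\[
H=\overline{\Delta(\Z)},\qquad \LL=\{(n,\Delta(n)):n\in\Z\},\qquad W=\{h\in H:h_b\ne0\text{ for all }b\in\cB\}.
\]
Then $\hX\cong H$, and the $\cB$-free subshift $X_\eta$ of \cite{DKKL} is the hull $\MWG(\LL)$. If $\cB$ is taut in the sense of \cite{DKKL}, then $\Delta(\Z)\cap W$ is dense in $W$ \cite[Thm.~A]{KKL}. A primitive set with $\sum_{b\in\cB}1/b<\infty$ is taut \cite{DKKL}.

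Assume $\inn(W)\neq\emptyset$ and let $K=H_{\inn(W)}$. This group is computed arithmetically in \cite{KKL}. Put
\[
\cB_0=\{b\in\cB:k_b=0\text{ for all }k\in K\}.
\]
These are the $b\in\cB$ for which $e^{2\pi i/b}$ is a continuous eigenvalue.

\begin{proposition}
The system $\MWG$ is an almost 1-1 extension of its maximal equicontinuous factor if and only if each $b\in\cB\setminus\cB_0$ has a divisor $d$ such that $d\mathcal C\subseteq\cB_0$ for some infinite pairwise coprime set $\mathcal C$. For taut $\cB$, the same criterion applies to $X_\eta$.
\end{proposition}

\begin{proof}
Let $W_0=\{h:h_b\neq0\text{ for all }b\in\cB_0\}$. We first show $W+K=W_0$. The inclusion $\subseteq$ is clear.

The procyclic group $H$ is the product of its $p$-components $H^{(p)}$, and so is each closed subgroup. The closed subgroups of $H^{(p)}$ are procyclic and totally ordered. Given $h\in W_0$, define $h'\in h+K$ by replacing $h^{(p)}$ with a topological generator of $K^{(p)}$ whenever $h^{(p)}\in K^{(p)}$. The closed subgroup generated by $h'$ contains $K$, and hence $h$. If $h'_b=0$, the $b$-coordinate would vanish on $K$ and at $h$, contradicting $h\in W_0$. So $h'\in W$, and $h\in W+K$.

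By Theorem~\ref{thm:A}\,d), in both cases the extension is almost 1-1 if and only if $\inn(W_0)\subseteq W$. As $\Delta(b\Z)$ is dense in $\{h:h_b=0\}$, this means that $\Delta(n)\notin\inn(W_0)$ for all multiples $n$ of elements of $\cB\setminus\cB_0$. The sets $\overline{\Delta(n+s\Z)}$, $s\in\N$, form a neighbourhood base at $\Delta(n)$. Hence
\begin{equation}\label{eq:gcd}
\Delta(n)\notin\inn(W_0)\quad\Longleftrightarrow\quad\forall s\in\N\ \exists b'\in\cB_0:\ \gcd(b',s)\mid n .
\end{equation}

Suppose that $d\mid b\mid n$ and $d\mathcal C\subseteq\cB_0$. Then the right-hand side of \eqref{eq:gcd} holds with $b'=da$, where $a\in\mathcal C$ is coprime to $s$.

Conversely, suppose that it holds for $n=b\in\cB\setminus\cB_0$. Taking $s=b\cdot j!$ gives $b_j\in\cB_0$ such that $d_j=\gcd(b_j,b\cdot j!)$ divides $b$. Then $a_j=b_j/d_j$ is coprime to $j!$, and $a_j>1$ by primitivity. Along a subsequence, $d_j$ is constant and the $a_j$ are pairwise coprime.
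\end{proof}

\begin{example}\label{ex:taut}
Take primes $5\le p_1<p_2<\cdots$ with $\sum_i1/p_i<\infty$, and consider the taut set
\[
\cB=\{4\}\cup\{2p_i:i\ge1\}\cup\{3^ip_i:i\ge1\}.
\]
Here $H=\Z/4\Z\times\Z_3\times\prod_i\Z/p_i\Z$. A point $(u,t,w)$ lies in $W$ if and only if $u\neq0$, and $w_i\ne0$ whenever $u$ is even or $3^i\mid t$. Such a point is interior if and only if $u$ is odd and $t\ne0$. It follows that $K=\{0,(2,0,0)\}$, whereas $H_W=\{0\}$. Nevertheless $X_\eta$ is an almost 1-1 extension of its maximal equicontinuous factor: we have $\cB_0=\cB\setminus\{4\}$, and $d=2$ works for $b=4$.

For $\cB=\{2p_i:i\ge1\}$, on the other hand, $\cB_0$ is empty and no fibre is a singleton.
\end{example}

\begin{example}\label{ex:squarefree}
Let $\cB$ consist of the squares of all primes. Then $\MW$ contains every subset of every $\nu_W(\hx)$. Indeed, prescribed points above $[-r,r]$ can be deleted, without affecting the others there, by changing coordinates $h_{p^2}$ with $p>2r$.

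Let $S$ be an infinite set of primes with $\sum_{p\in S}1/p<\infty$, and let $W'=\{h\in W:p\nmid h_{p^2}\text{ for all }p\in S\}$. This product set satisfies $W'=W'_{reg}$ and $H_{W'}=\prod_{p\in S}p\Z/p^2\Z$. Choose an injective Borel function $\theta:W'\to[\frac12,1]$ and extend it by zero. Pick $\hx$ according to $m_\hX$, and retain each $y\in\nu_{W'}(\hx)$ independently with probability $\theta(y_H)$.

The resulting law $P$ is ergodic, being a factor of the product of $\hX$ with a Bernoulli shift. Its intensity measure is a multiple of $m_G\times\theta m_H$. Therefore $W_P=W'$, and $H_P=\{0\}$ by injectivity of $\theta$. By Theorem~\ref{thm:E}, the whole torus is a factor of $P^G$. Fact~\ref{fact:3} misses all the eigenvalues $e^{2\pi i/p^2}$ with $p\in S$.

Alternatively, fix an irrational $\alpha$, and retain the point above $n$ if $t+n\alpha\in[0,\frac12)$, where $t$ is independent and uniform in $\T$. This law is ergodic too. The function $e^{2\pi it}$ correlates with the event that $0$ is occupied. Its conditional expectation given the point set is therefore a non-zero eigenfunction, with eigenvalue $e^{\pm2\pi i\alpha}$.
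\end{example}

\section{The map $\Gamma$ and the proof of Theorem~\ref{thm:A}}\label{sec:A}

We begin with a substitute for the fact that eigenfunctions of a group rotation are multiples of characters. It holds for all lattices.

\begin{lemma}\label{lem:eigen}
Every measurable eigenmap on $\hX$ agrees almost everywhere with a continuous eigenmap $\tilde f$. If $\tilde f$ is invariant under $D\subseteq H$, then $\tilde f=F\circ q_D$ for a continuous eigenmap $F$ on $Y_D$.
\end{lemma}

\begin{proof}
Fix $\rho:G\to U(n)$, and let $\mathcal E$ be the space of measurable eigenmaps for $\rho$, modulo null sets. By ergodicity, the pointwise inner product of any two of them is almost everywhere constant. So they are essentially bounded, and an $L^2$-orthonormal family is pointwise orthonormal almost everywhere. Thus $\dim\mathcal E\le n$.

Since $H$ commutes with $G$, it preserves $\mathcal E$. The coordinates of the elements of $\mathcal E$ therefore span a finite-dimensional $(G\times H)$-invariant subspace of $L^2(\hX)$. Arrange an orthonormal basis of it as a column $\Phi$. There is a continuous unitary representation $\tau$ of $G\times H$ such that $\Phi(x\,\cdot)=\tau(x)\Phi(\cdot)$ almost everywhere, for each $x$.

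The function $y\mapsto\tau(y)^{-1}\Phi(y\LL)$ on $G\times H$ is invariant modulo null sets under each left translation. So it equals a constant $v$ almost everywhere. Comparing $y$ with $y\ell$ gives $\tau(\ell)v=v$ for $\ell\in\LL$. Each $f\in\mathcal E$ thus has a continuous version $\tilde f(y\LL)=A\tau(y)v$, where $A$ is a matrix. It is an eigenmap because $m_\hX$ has full support.

Finally write $\tau=\tilde\tau\circ\beta$. The continuous function $z\mapsto A\tilde\tau(z)v$ on $\mathbb B$ is right invariant under $\overline{\beta(\LL)}$. If $\tilde f$ is $D$-invariant, it is also left invariant under $\overline{\beta(\langle D\rangle)}$, as $\beta$ has dense range.
\end{proof}

For the rest of this section we make the assumptions of Theorem~\ref{thm:A}. By \eqref{eq:conv}, the set of pairs $(\hx,\nu)$ with
\begin{equation}\label{eq:sandwich}
\nu_{\inn(W)}(\hx)\subseteq\nu\subseteq\nu_{\overline W}(\hx)
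\end{equation}
is closed. Since $\hX$ is compact, each $\nu\in\MW$ satisfies \eqref{eq:sandwich} for some $\hx$. By (F2), $\nu$ is then non-empty, and $\hx=\hpi(\nu)$. As $\inn(W)\subseteq U\subseteq\overline W$, we obtain
\begin{equation}\label{eq:single}
\MW\cap\hpi^{-1}\{\hy\}=\{\nu_U(\hy)\}\qquad\text{for }\hy\in\hX(\partial W).
\end{equation}
Every subsystem of $\MW$ maps onto $\hX$, and so contains all the configurations in \eqref{eq:single}. In particular $\MW$ has a unique minimal subset, as in \cite{KR18,KR}.

\begin{lemma}\label{lem:prox}
Let $\nu,\nu'\in\MW$ and $d\in H$ satisfy $\hpi(\nu')=d\hpi(\nu)$.
\begin{enumerate}[a)]
\item If $\nu'=d\nu$, then $d\in K$.
\item If $d\in K$, then $\pi^G(\nu)$ and $\pi^G(\nu')$ are proximal.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F3) there is $\hy\in\hX(\partial W\cup d^{-1}\partial W)$. Both $\hy$ and $d\hy$ lie in $\hX(\partial W)$. Choose $g_n\in G$ with $g_n\hpi(\nu)\to\hy$. By compactness and \eqref{eq:single},
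\[
g_n\nu\to\nu_U(\hy),\qquad g_n\nu'\to\nu_U(d\hy).
\]
In case a), this gives $\nu_U(d\hy)=d\nu_U(\hy)=\nu_{dU}(d\hy)$. So the open sets $U$ and $dU$ agree on the dense set $\pi^H(d\hy)$, and they have the same closure. Each is the interior of its closure, hence $dU=U$.

In case b), $\nu_U(d\hy)=d\nu_U(\hy)$ by \eqref{eq:equiv}. The two limits thus have the same projection to $G$.
\end{proof}

By Lemmas~\ref{lem:shift} and~\ref{lem:prox}\,a), $\Gamma$ is well defined. It is equivariant, and it is continuous because $\pi^G:\MW\to\MWG$ is a quotient map. As $K\backslash\hX$ is minimal, $\Gamma|_M$ is onto.

\begin{lemma}\label{lem:occupied}
For $x\in G\times H$, let $M_x$ be the fibre of $\Gamma|_M$ over $Kx\LL$. Then $x_H\in KW^+$ if and only if some $\Lambda\in M_x$ contains $x_G$. Likewise, $x_H\in KW^-$ if and only if some $\Lambda\in M_x$ does not contain $x_G$.
\end{lemma}

\begin{proof}
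Let $N=\overline{G\cA}$, so that $\pi^G(N)=M$. Call a point of $\hpi(\nu)$ \emph{occupied} in $\nu$ if it belongs to $\nu$, and \emph{vacant} otherwise. We claim that $x$ is occupied in some $\nu\in N$ exactly if $x_H\in W^+$, and vacant in some $\nu\in N$ exactly if $x_H\in W^-$.

If $x_H\in W^+$, there are $\nu_n\in G\cA$ with occupied points $(x_G,h_n)\to x$. By \eqref{eq:conv}, $x$ is occupied in each limit point of $(\nu_n)$. Conversely, let $x$ be occupied in $\nu=\lim\nu_n$, where $\nu_n\in G\cA$. Choose $x_n\in\hpi(\nu_n)$ with $x_n\to x$. By \eqref{eq:conv}, $x_n$ is eventually occupied in $\nu_n$, so $x_H\in W^+$. The same argument applies to vacant points and $W^-$.

The elements of $M_x$ are the sets $\pi^G(\nu)$ with $\nu\in N$ and $\hpi(\nu)=kx\LL$ for some $k\in K$. Such a set contains $x_G$ if and only if $kx$ is occupied in $\nu$. The lemma follows from the claim.
\end{proof}

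\begin{proof}[Proof of Theorem~\ref{thm:A}]
a) Proximality is Lemma~\ref{lem:prox}\,b). Since $q_K$ factors through $K\backslash\hX$, the system $Y_K$ is an equicontinuous factor of $M$. Let $f$ be a continuous eigenmap on $M$. The distance $\|f(g\Lambda)-f(g\Lambda')\|$ does not depend on $g$, so $f$ takes equal values at proximal points. It therefore descends to $K\backslash\hX$, and by Lemma~\ref{lem:eigen} to $Y_K$. This proves maximality.

b) All members of the fibre over $K\hx$ are subsets of $\pi^G(\hx)$. There are two different members exactly if, for some $x\in\hx$, one member contains $x_G$ and another does not. By Lemma~\ref{lem:occupied}, this means that $\hx$ meets $G\times\partial_M$. The other assertions follow from (F3).

c) Take $\cA=\nu_W(\hX)$. Then $W^+=\overline W$ and $W^-=H\setminus\inn(W)$, so $K\,\partial W\subseteq\partial_M$. Suppose that $Kh$ misses $\partial W$. Then $\inn(W)$, $U$ and $\overline W$ have the same intersection with $Kh$. As $KU=U$, this intersection is empty or all of $Kh$. So $Kh$ misses $W^+$ or $W^-$, and $h\notin\partial_M$.

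d) Now $U=\inn(W)$. The choices $\cA=\nu_W(\hX)$ and $\cA=\{\nu_W(\hx)\}$ give $W^+=W$ and $W^+=W_\hx$, respectively. In both cases $W^+\supseteq U$ and $W^-=H\setminus U$, because $H\setminus W$ is open and $\pi^H(\hx)$ is dense. Hence $\partial_M=KW^+\setminus U$. Its interior is $\inn(KW^+)\setminus\overline U$, which is empty if and only if $\inn(KW^+)=U$.
\end{proof}

\section{Weak periods and the proofs of Theorems~\ref{thm:B} and~\ref{thm:C}}\label{sec:BC}

In this section $\LL$ is cocompact, $W$ is a relatively compact Borel set, and $N=\supp(Q_W)$. By continuity, $\pi^G(N)=\supp(Q_W^G)$. We first give weak periods a dynamical meaning.

\begin{lemma}\label{lem:weak}
If $\emptyset\notin N$, then $D_W=\{d\in H:N\cap dN\neq\emptyset\}$, and this set is compact.
\end{lemma}

\begin{proof}
For $E\subseteq\LL$ and finite $F\subseteq\LL$ put
\[
A(E,F)=\{h\in H:1_W(h\ell_H)=1_E(\ell)\text{ for all }\ell\in F\}.
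\]
For fixed $F$, the non-empty sets of this form are the $F$-cells. We claim that, for $h\in H$,
\begin{equation}\label{eq:support}
hE\in N\quad\Longleftrightarrow\quad h\in A(E,F)_{reg}\text{ for all finite }F\subseteq\LL .
\end{equation}
For open neighbourhoods $O_G\subseteq G$ of $e$ and $O_H\subseteq H$ of $h$, let
\[
\mathcal O=\{xE':x\in O_G\times O_H,\ E'\subseteq\LL,\ E'\cap F=E\cap F\}.
\]
By \eqref{eq:conv} and the comment following it, every neighbourhood of $hE$ contains such a set, and these sets are neighbourhoods of $hE$ if $E\ne\emptyset$. The preimage $\nu_W^{-1}(\mathcal O)$ contains the image in $\hX$ of $O_G\times(O_H\cap A(E,F))$, with equality if $E\cap F\neq\emptyset$. Now (F1) gives ``$\Leftarrow$''. If $hE\in N$, then $E\ne\emptyset$, and (F1) gives the right-hand side of \eqref{eq:support} for all $F$ meeting $E$. The other $F$ follow, as $A(E,F)$ decreases with $F$.

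For fixed $d$ and $F$, the set of all $E$ with $\{e,d\}\subseteq A(E,F)_{reg}$ is closed in $\{0,1\}^\LL$, and it decreases with $F$. By compactness and \eqref{eq:support}, $d\in D_W$ if and only if $N\cap d^{-1}N$ contains a subset of $\LL$. The set $N\cap d^{-1}N$ is closed and invariant. If it is non-empty, it maps onto $\hX$, so it does contain a subset of $\LL$. This proves the identity. Its right-hand side is closed and lies in $\overline W\,\overline W^{-1}$.
\end{proof}

\begin{remark}\label{rem:DK}
Under the assumptions of Theorem~\ref{thm:A}, Lemma~\ref{lem:prox}\,a) gives $D_W\subseteq K$. For $k\in K$, choose $\hy$ with $\hy,k\hy\in\hX(\partial W)$. Then $N$ contains $\nu_U(\hy)$ and $k\nu_U(\hy)$ by \eqref{eq:single}. Hence $D_W=K$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The system $M$ has a dense orbit, so its equicontinuous factors are minimal. If $M$ contains the fixed point $\emptyset$, they are trivial.

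Assume $\emptyset\notin M$ and write $D=D_W$. By Lemmas~\ref{lem:shift} and~\ref{lem:weak}, the formula $\Gamma_D(\pi^G(\nu))=q_D(\hpi(\nu))$, $\nu\in N$, defines a factor map $\Gamma_D:M\to Y_D$.

Let $f$ be a continuous eigenmap on $M$. By Lemma~\ref{lem:eigen}, $f\circ\nu_W^G$ agrees almost everywhere with a continuous eigenmap $\tilde f$ on $\hX$. Thus $f\circ\pi^G=\tilde f\circ\hpi$ holds $Q_W$-almost everywhere, and by continuity on all of $N$.

For $d\in D$ choose $\nu$ with $\nu,d\nu\in N$. For all $g\in G$,
\[
\tilde f(dg\hpi(\nu))=f(\pi^G(gd\nu))=f(\pi^G(g\nu))=\tilde f(g\hpi(\nu)).
\]
The orbit of $\hpi(\nu)$ is dense, so $\tilde f$ is $d$-invariant. By Lemma~\ref{lem:eigen}, $f=F\circ\Gamma_D$ for a continuous eigenmap $F$ on $Y_D$. Hence $Y_D$ is maximal.
\end{proof}

The window for Theorem~\ref{thm:C} is obtained from an aperiodic window $V$. We arrange that, on sparse but arbitrarily large regions of $G$, a translate $cV$ is used in place of $V$. This is a marker construction of the kind familiar from Toeplitz sequences and Rokhlin towers. Two preparations are needed.

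\begin{lemma}\label{lem:aper}
Let $H$ be non-discrete.
\begin{enumerate}[a)]
\item There is a compact aperiodic set $V\subseteq H$ with $V=\overline{\inn(V)}$.
\item If $W_0\subseteq H$ is Borel of finite measure and $T\subseteq H$ is compact of positive measure, then $W_0\triangle E$ is Haar aperiodic for some Borel set $E\subseteq T$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Use a left invariant metric on $H$. Choose points $h_i\neq e$ whose distances $r_i$ from $e$ decrease to $0$. Choose relatively compact open sets $V_i\ni h_i$ within distance $r_i/10$ of $h_i$, such that $m_H(\overline{V_{i+1}})\le m_H(V_i)/3$. The set $V=\{e\}\cup\bigcup_i\overline{V_i}$ is compact and is the closure of its interior.

Suppose that $dV=V$ with $d\ne e$. Then $d\in\overline{V_i}$ for some $i$. The set $d^{-1}V_i\subseteq V$ lies within distance $r_i/5$ of $e$, and hence in $\{e\}\cup\bigcup_{j>i}\overline{V_j}$. This union has measure at most $m_H(V_i)/2$, a contradiction.

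b) The measure algebra $\mathfrak A$ of $T$ is a complete metric space. For compact $R\subseteq H\setminus\{e\}$, let $\mathfrak A_R$ consist of those $E$ for which $W_0\triangle E$ has a Haar period in $R$. It is closed, as translation is continuous in $L^1(H)$. Countably many such $R$ cover $H\setminus\{e\}$. By Baire's theorem it suffices to show that $\mathfrak A_R$ has empty interior.

Suppose that $E$ is an interior point, and put $W'=W_0\triangle E$. Choose $A\subseteq T$ of positive measure, so small that $RA\cap A=\emptyset$ and that $E\triangle A'\in\mathfrak A_R$ for all Borel $A'\subseteq A$. For each such $A'$ there is $d\in R$ with $dW'\triangle W'=dA'\triangle A'$ modulo null sets. Then $A'=A\cap(dW'\triangle W')$ modulo null sets. So the measure algebra of $A$ is a continuous image of $R$, and is compact. This is impossible, since $m_H$ has no atoms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
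Take $V$ from Lemma~\ref{lem:aper}\,a). Section~\ref{sec:A} applies to $V$, and $H_{\inn(V)}=H_V=\{e\}$. Let $N_V$ be the unique minimal subset of $\cM_V$. Choose a sequence $(c_n)_{n\ge1}$ in $C$ such that every point of $C$ is the limit of a subsequence. Choose compact identity neighbourhoods $R_1\subseteq R_2\subseteq\cdots$ whose interiors cover $G$, and put
\[
B_0=\{e\},\qquad B_n=R_nR_{n-1}\cdots R_1 .
\]
Fix a metric on $\cM$. By compactness there are $\varepsilon_j\to0$ such that any two configurations that agree on $R_j\times H$ have distance at most $\varepsilon_j$.

\smallskip
\emph{Step 1: the window.}
For compact $B\subseteq G$, the set $\LL[B]=\pi^H(\LL\cap(B\times H))$ is locally finite. Inductively choose compact nowhere dense sets $T_0,T_1,\ldots\subseteq H$ of positive measure such that
\begin{equation}\label{eq:disjoint}
T_n\cap T_i\,\LL[B_iB_n^{-1}]=\emptyset\qquad(i<n).
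\end{equation}
This is possible because the set to be avoided is closed and nowhere dense. Inside its complement, take a compact set with interior and remove sufficiently small open neighbourhoods of the points of a countable dense set.

The \emph{islands of level $n$} of a coset $\hx$ are the sets $z_GB_n\subseteq G$ with $z\in\nu_{T_n}(\hx)$. Islands of different levels are disjoint. Indeed, if $z_GB_n$ meets $z'_GB_i$ with $i<n$, then $z=z'\ell$ with $\ell_G\in B_iB_n^{-1}$, contrary to \eqref{eq:disjoint}.

Put $J_n=T_n\,\LL[B_n]$. For $y\in\hx$, the point $y_G$ lies in an island of level $n$ if and only if $y_H\in J_n$. So the $J_n$ are pairwise disjoint, and $J_0=T_0$. Define
\[
W_0=\Big(V\setminus\bigcup_{n\ge1}J_n\Big)\cup\bigcup_{n\ge1}(c_nV\cap J_n).
\]
By Lemma~\ref{lem:aper}\,b), there is a Haar aperiodic Borel set $W$ that differs from $W_0$ only inside $T_0$. It lies in the compact set $CV\cup T_0$.

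Above the islands of level $n\ge1$, the configuration $\nu_W(\hx)$ agrees with $\nu_{c_nV}(\hx)\in c_n\cM_V$. Above the complement of all islands, it agrees with $\nu_V(\hx)$.

\smallskip
\emph{Step 2: each minimal subset of $\MW$ equals $cN_V$ for some $c\in C$.}
Fix $j\geq1$. Let $O_j$ be the set of cosets for which no island of level less than $j$ meets $R_j$. Its complement is the image of the compact set $\bigcup_{i<j}R_jB_i^{-1}\times T_i$. So $O_j$ is open, and it is non-empty by (F3). By minimality of $\hX$, there is a finite set $F_j\subseteq G$ with $F_jO_j=\hX$.

Let $\hx\in O_j$. If $R_j$ meets no island, put $g=e$. Otherwise $R_j$ contains a point $z_Gr_n\cdots r_1$, with $r_i\in R_i$, of an island of level $n\ge j$. In that case put $g=z_Gr_n\cdots r_{j+1}$, so that $gR_j$ lies in this island. In both cases $g\in R_jB_j^{-1}$, and $g^{-1}\nu_W(\hx)$ agrees on $R_j\times H$ with an element of the compact set $C\cM_V$.

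With the compact set $S_j=(F_jR_jB_j^{-1})^{-1}$, we conclude that
\[
\dist(S_j\nu,\,C\cM_V)\le\varepsilon_j
\]
for all $\nu\in\nu_W(\hX)$, and by continuity for all $\nu\in\MW$. Thus every orbit closure in $\MW$ meets $C\cM_V$. In particular $\emptyset\notin\MW$. A minimal subset of $\MW$ meets some $c\cM_V$, so it lies in that system and equals $cN_V$.

\smallskip
\emph{Step 3: $cN_V\subseteq N$ for all $c\in C$.}
For almost every $\hx$, we have $\nu_W(\hx)\in N$, and $\hx$ has islands of all levels by (F3). Translating an island of level $n$ to $B_n\supseteq R_n$ gives $\dist(N,c_n\cM_V)\le\varepsilon_n$. Hence $N$ meets $c\cM_V$ for every $c\in C$, and so it contains $cN_V$.

\smallskip
\emph{Step 4: conclusion.}
Let $N'$ be $N$ or $\MW$. Its minimal subsets are exactly the sets $cN_V$, $c\in C$. So $N'$ meets $dN'$ if and only if $cN_V=dc'N_V$ for some $c,c'\in C$. By Lemma~\ref{lem:prox}\,a) for $V$, this equality means $c^{-1}dc'=e$. Therefore
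\begin{equation}\label{eq:CC}
\{d\in H:N'\cap dN'\ne\emptyset\}=CC^{-1}.
\end{equation}
Lemma~\ref{lem:weak} gives $D_W=CC^{-1}$. As $e\in C$, we have $Y_{D_W}=Y_C$, and Theorem~\ref{thm:B} settles the case of $\supp(Q_W^G)$.

Each minimal subset of $\MWG$ is the projection of one of $\MW$. So $\pi^G(N_V)$ is the only one, and it lies in $\supp(Q_W^G)$. By \eqref{eq:CC}, the factor map $\Gamma_D$ from the proof of Theorem~\ref{thm:B} extends to $\MWG$ by the same formula. A continuous eigenmap $f$ on $\MWG$ agrees on $\supp(Q^G_W)$ with some $F\circ\Gamma_D$, where $F$ is an eigenmap for the same representation. The continuous invariant function $\|f-F\circ\Gamma_D\|$ vanishes on the unique minimal set, and hence everywhere. So $Y_C$ is also the maximal equicontinuous factor of $\MWG$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:D} and~\ref{thm:E}}\label{sec:DE}

The lattice is now arbitrary. We follow an idea of \cite[Sec.~3]{KRS}: if two generic configurations differ by an internal shift, that shift preserves their common statistics. In \cite{KRS}, genericity refers to point frequencies along a van Hove sequence. We use all continuous observables, and average along a random walk on $G$.

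Fix a dense sequence $(g_i)_{i\geq1}$ in $G$, and define an operator on $C(\cM)$ by $T\phi(\nu)=\sum_i2^{-i}\phi(g_i\nu)$. For a probability measure $P$ let
\[
\Omega_P=\Big\{\nu\in\cM^*:\ \frac1n\sum_{j=0}^{n-1}T^j\phi(\nu)\to\int\phi\,dP\ \text{ for all }\phi\in C(\cM)\Big\}.
\]
These sets are Borel, and they are disjoint for different $P$. Since $H$ acts by homeomorphisms that commute with $G$,
\begin{equation}\label{eq:Omega}
d\,\Omega_P=\Omega_{d_*P}\qquad(d\in H).
\end{equation}

\begin{lemma}\label{lem:generic}
If $P$ is an ergodic invariant probability measure on $\cM^*$, then $P(\Omega_P)=1$ and $H_P$ is compact.
\end{lemma}

\begin{proof}
The operator $T$ is a positive contraction of $L^1(P)$ and of $L^\infty(P)$. By the Hopf--Dunford--Schwartz ergodic theorem \cite{Krengel}, the averages of a bounded $\phi$ converge almost surely, and in $L^2$, to a $T$-fixed function $\bar\phi$. Strict convexity of $L^2$ gives $\bar\phi\circ g_i=\bar\phi$ for all $i$. By continuity of the representation on $L^2(P)$, $\bar\phi$ is $G$-invariant. Hence it equals $\int\phi\,dP$. As $C(\cM)$ is separable, $P(\Omega_P)=1$.

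The group $H_P$ is closed. Choose compact sets $B\subseteq G$ and $R\subseteq H$ such that $\nu$ meets $B\times R$ with probability $\delta>0$. If $H_P$ were not compact, there would be $d_1,d_2,\ldots\in H_P$ with the sets $d_nR$ pairwise disjoint. Each event $\{\nu\cap(B\times d_nR)\ne\emptyset\}$ has probability $\delta$. With probability at least $\delta$, infinitely many of them occur, and then $\nu\cap(B\times H)$ is infinite. This contradicts $P(\cM^*)=1$.
\end{proof}

In \cite{KR}, invariant measures are lifted from $\MWG$ to $\MW$ by averaging over $G$, which requires amenability. We instead choose a canonical measure on each fibre, by minimising an energy.

\begin{proposition}\label{prop:lift}
Let $W$ be relatively compact. Every ergodic invariant probability measure $P^G$ on $\MWG\setminus\{\emptyset\}$ is the projection of an ergodic invariant probability measure on $\MW\setminus\{\emptyset\}$.
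\end{proposition}

\begin{proof}
Take non-negative $\phi_n\in C_c(H)$ with $\|\phi_n\|_2=1$ and with supports shrinking to $e$. For a probability measure $\lambda$ on $H$ put
\[
I(\lambda)=\sum_n2^{-n}\|\phi_n*\lambda\|_2^2,\qquad(\phi*\lambda)(h)=\int\phi(ha^{-1})\,d\lambda(a).
\]
The functional $I$ is weakly continuous on the probability measures on any fixed compact set. It is strictly convex, because the functions $\phi_n*\lambda$ determine $\lambda$. By unimodularity, it is unchanged when $\lambda$ is translated from the right.

For $\nu\in\MW\setminus\{\emptyset\}$ let $A(\nu)=\{a\in H:a\nu\in\MW\}$. This is a non-empty compact subset of $R=\overline W\,\overline W^{-1}$. Let $\lambda_\nu$ be the unique minimiser of $I$ among the probability measures on $A(\nu)$.

The map $\nu\mapsto\lambda_\nu$ is Borel. Indeed, for a probability measure $\lambda$ on $R$, the constraint $\lambda(A(\nu))=1$ reads $\int\dist(a\nu,\MW)\,d\lambda(a)=0$. This is a closed condition on $(\nu,\lambda)$. So the minimal energy is lower semicontinuous in $\nu$, and the graph of the map is Borel. A map between standard Borel spaces with a Borel graph is Borel \cite[(14.12)]{Kechris}.

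Put $\kappa_\nu=\int\delta_{a\nu}\,d\lambda_\nu(a)$. Since $A(g\nu)=A(\nu)$, we have $\kappa_{g\nu}=g_*\kappa_\nu$ for $g\in G$. If $c\in A(\nu)$, then $A(c\nu)=A(\nu)c^{-1}$. By uniqueness, $\lambda_{c\nu}$ is the right translate of $\lambda_\nu$ by $c^{-1}$, and so $\kappa_{c\nu}=\kappa_\nu$. By Lemma~\ref{lem:shift}, $\kappa_\nu$ depends only on $\Lambda=\pi^G(\nu)$, and we write it as $\kappa_\Lambda$. The dependence on $\Lambda$ is Borel by Souslin's theorem, which says that an analytic set with analytic complement is Borel \cite[(14.11)]{Kechris}.

Thus $\int\kappa_\Lambda\,dP^G(\Lambda)$ is an invariant lift of $P^G$. As $P^G$ is ergodic, its invariant lifts form a non-empty compact face of the convex set of invariant probability measures on $\MW$. Any extreme point of this face is ergodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
a) By Lemma~\ref{lem:generic} and \eqref{eq:Omega}, $H_P$ is compact and $\Omega_P$ is an $H_P$-invariant Borel set of full measure. Let $\nu,\nu'\in\Omega_P$ have the same projection. By Lemma~\ref{lem:shift}, $\nu'=d\nu$ for some $d\in H$. Then $\nu'\in\Omega_P\cap\Omega_{d_*P}$, and so $d\in H_P$.

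The equivariant map $H_P\backslash\cM^*\to\cM^G$ induced by $\pi^G$ is therefore injective on $H_P\backslash\Omega_P$. The space $H_P\backslash\cM$ is compact and metrisable, and this set and this map are Borel by Souslin's theorem. An injective Borel map between standard Borel spaces has Borel image and Borel inverse \cite[(15.1), (15.2)]{Kechris}. This gives the isomorphism. It also shows that $\pi^G(\Omega_P)$ is a Borel set of full $P^G$-measure.

Each $d_*P$ is ergodic and projects to $P^G$. Conversely, let $P'$ be ergodic with projection $P^G$. Then $\pi^G(\Omega_P)$ and $\pi^G(\Omega_{P'})$ intersect. By Lemma~\ref{lem:shift}, $d\,\Omega_P$ meets $\Omega_{P'}$ for some $d$, and \eqref{eq:Omega} gives $P'=d_*P$.

b) By (F2), $\hpi$ maps $P$ to $m_\hX$. Suppose that $f\circ\hpi=u\circ\pi^G$ almost surely, and let $d\in H_P$. Since $d$ preserves $P$,
\[
f(d\hpi(\nu))=u(\pi^G(d\nu))=u(\pi^G(\nu))=f(\hpi(\nu))
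\]
for almost every $\nu$. So $f$ is $H_P$-invariant in $L^\infty(\hX)$. Conversely, an $H_P$-invariant $f$ has a strictly invariant version, obtained by averaging over $H_P$. Then $f\circ\hpi$ is a function on $H_P\backslash\cM^*$, and a) applies.

c) If $\chi$ is trivial on $H_P$, then $\chi\circ\hpi$ descends to an eigenfunction of $P^G$ by b). Conversely, let $u\neq0$ be an eigenfunction of $P^G$ with the same eigenvalue as $\chi$. Then $(u\circ\pi^G)\cdot\overline{\chi\circ\hpi}$ is invariant, so it is almost surely a non-zero constant. Hence $\chi\circ\hpi$ is a function of $\pi^G(\nu)$, and $\chi$ is trivial on $H_P$ by b). The statement on common factors follows, because the factors of an ergodic group rotation are determined by their eigenvalues.

The last assertion of the theorem is Proposition~\ref{prop:lift}, since $\MW\setminus\{\emptyset\}\subseteq\cM^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
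The measure $Q_W$ is ergodic by (F2), and $d_*Q_W=Q_{dW}$ by \eqref{eq:equiv}. By (F1), its intensity measure is $\operatorname{dens}(\LL)\,m_G\times m_H|_W$. Together with (F3), this shows that $Q_W=Q_{W'}$ if and only if $m_H(W\triangle W')=0$. Hence $H_{Q_W}=L$. Theorem~\ref{thm:E}\,a) now gives compactness of $L$, and also assertion c).

We have $\hpi(\nu_W(\hx))=\hx$ almost everywhere. By Theorem~\ref{thm:E}\,b), a bounded function on $\hX$ therefore factors through $\nu_W^G$, modulo null sets, if and only if it is $L$-invariant. So the two factor maps $\nu^G_W$ and $\hX\to L\backslash\hX$ generate the same $\sigma$-algebra modulo null sets. This proves a).

The measurable eigenmaps on $L\backslash\hX$ are the $L$-invariant ones on $\hX$. Their continuous versions are again $L$-invariant, because $m_\hX$ has full support. By Lemma~\ref{lem:eigen}, they are exactly the maps $F\circ q_L$, where $F$ is a continuous eigenmap on $Y_L$. Such maps $F$ separate the points of the equicontinuous system $Y_L$. This proves b).
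\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BLM} M.~Baake, D.~Lenz and R.V.~Moody, Characterization of model sets by dynamical systems, \emph{Ergodic Theory Dynam. Systems} 27 (2007); arXiv:math/0511648.

\bibitem{BHP} M.~Bj\"orklund, T.~Hartnick and F.~Pogorzelski, Aperiodic order and spherical diffraction, I, \emph{Proc. London Math. Soc.} 116 (2018); arXiv:1602.08928.

\bibitem{Drewlo} J.~Drewlo, Amorphic complexity and entropy for symbolic model sets, arXiv:2604.15818.

\bibitem{DKKL} A.~Dymek, S.~Kasjan, J.~Ku\l aga-Przymus and M.~Lema\'nczyk, $\cB$-free sets and dynamics, \emph{Trans. Amer. Math. Soc.} 370 (2018), 5425--5489.

\bibitem{JLO} T.~J\"ager, D.~Lenz and C.~Oertel, Model sets with positive entropy in Euclidean cut and project schemes, arXiv:1605.01167.

\bibitem{KKL} S.~Kasjan, G.~Keller and M.~Lema\'nczyk, Dynamics of $\cB$-free sets: a view through the window, \emph{Int. Math. Res. Not.} (2019); arXiv:1702.02375.

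\bibitem{Kechris} A.S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Keller} G.~Keller, Maximal equicontinuous generic factors and weak model sets, \emph{Discrete Contin. Dyn. Syst.} 40 (2020); arXiv:1610.03998.

\bibitem{KR18} G.~Keller and C.~Richard, Dynamics on the graph of the torus parametrisation, \emph{Ergodic Theory Dynam. Systems} 38 (2018); arXiv:1511.06137.

\bibitem{KR} G.~Keller and C.~Richard, Periods and factors of weak model sets, \emph{Israel J. Math.} 229 (2019); arXiv:1702.02383.

\bibitem{KRS} G.~Keller, C.~Richard and N.~Strungaru, Spectrum of weak model sets with Borel windows, \emph{Canad. Math. Bull.} 66 (2023); arXiv:2107.08951.

\bibitem{Krengel} U.~Krengel, \emph{Ergodic Theorems}, de Gruyter, 1985.

\bibitem{Meyer} Y.~Meyer, \emph{Algebraic Numbers and Harmonic Analysis}, North-Holland, 1972.

\bibitem{Schlottmann} M.~Schlottmann, Generalized model sets and dynamical systems, in \emph{Directions in Mathematical Quasicrystals}, CRM Monogr. Ser. 13, Amer. Math. Soc., 2000.

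\bibitem{Strungaru} N.~Strungaru, Model sets with precompact Borel windows, arXiv:2012.06912.

\end{thebibliography}

\end{document}
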